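\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\snr}{\operatorname{snr}}
\newcommand{\est}{\operatorname{est}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\gout}{g_{\rm out}}
\newcommand{\gin}{g_{\rm in}}
\newcommand{\Pout}{P_{\rm out}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{lemma}[theorem]{\textbf{Lemma}}
\newtheorem{corollary}[theorem]{\textbf{Corollary}}
\newtheorem{definition}[theorem]{\textbf{Definition}}

\begin{document}
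\title{Threshold Saturation at Polynomial Block Length for Sparse Superposition Codes on All Memoryless Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbier, Dia and Macris proved that the state evolution of spatially coupled sparse superposition codes saturates the potential threshold, on memoryless channels that satisfy a Lipschitz condition. We prove threshold saturation for an actual decoder, on every memoryless channel and for every section size, at a block length that is polynomial in the parameters of the potential gap. The decoder is a variant of generalized approximate message-passing, calibrated on a small fraction of known sections. Two results follow: $i)$ on channels of finite mutual information the decoder is asymptotically Bayes optimal at all but countably many rates; $ii)$ with a periodic input map and an outer Reed--Solomon code, capacity is achieved at a fixed section size, even $B=2$. For finite input alphabets the gap to capacity decays as a universal power of the block length. Earlier bounds for message-passing decoding of these codes needed $B\to\infty$ and a length at least exponential in the inverse gap.
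\end{abstract}

\section{Introduction}
Barron and Joseph introduced sparse superposition (SS) codes for the Gaussian channel, where they achieve capacity under power allocation and iterative decoding \cite{JB,BC}. Spatial coupling (SC) with approximate message-passing is an alternative to power allocation \cite{BK}. Barbier, Dia and Macris \cite{BDM,BDM2} extended it to other memoryless channels, using the generalized algorithm (GAMP) of \cite{Rangan}. Their main theorem states that below the potential threshold, the coupled \emph{state evolution} (SE) reaches the error floor of the underlying ensemble. Its proof needs a Lipschitz condition on the channel. They argued that the potential threshold tends to capacity as the section size $B$ grows, and left open the link between SE and the decoder, as well as the finite size effects.

That link has since been established for the Gaussian channel \cite{RHV}, and asymptotically for scalar priors with Lipschitz nonlinearities \cite{PHV}. The strongest result we know for SC-SS codes on general channels is that of Liu, Xu and Hou \cite{LXH}. They prove that GAMP achieves capacity as $B\to\infty$, under smoothness and strong convexity assumptions. Their error exponent contains the factor $(T!)^{-24}$, up to a shift of the iteration count $T$, and $T$ is at least of order $1/\Delta$ at a gap $\Delta$ to capacity. The bound is therefore informative only at lengths exponential in $1/\Delta$. Polar codes need only a polynomial length \cite{GX,GRY}. To our knowledge no such guarantee was known for efficiently decoded SS codes.

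We prove the following. $i)$ For every channel, section size and rate, an explicit decoder reaches the global minimum of the potential, with polynomial bounds on its length and cost (Theorem~\ref{th:main}). $ii)$ If the channel has finite mutual information and the minimum is unique, no decoder does better (Theorem~\ref{th:opt}). $iii)$ On any channel with $q$ inputs, SC-SS codes of fixed section size $B$ and length $M$, with an outer code, have gap to capacity $O(qBM^{-1/500})$ and block error probability at most $\exp(-\sqrt M)$ (Theorem~\ref{th:cap}).

Our decoder is not plain GAMP. It orthogonalizes its iterates, and it measures the coefficients of its memory terms on fresh known sections at every step. An error made at one step then affects later steps only through the dimension and quality of two growing subspaces. It is not multiplied by a Lipschitz constant at each iteration, which is the source of the exponential loss in earlier bounds.

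Several ingredients are borrowed. Orthogonalization of successive fits goes back to \cite{JB,BC}, and Gaussian conditioning to \cite{Bolt,BM}. Li and Wei \cite{LW} used a related Gaussian decomposition to follow polynomially many iterations in sparse and robust regression. Lemma~\ref{lem:wave} is a quantitative form of the shift arguments of \cite{YJNP,KRU}. Theorem~\ref{th:opt} uses an area argument in the spirit of \cite{MMU,RP}; related formulas are proved in \cite{BMDK} for coupled linear estimation and in \cite{BKMMZ} for uncoupled generalized linear models. Statistical physics computations suggested that non-monotonic maps reach the Shannon bound under optimal decoding \cite{CMO}, and periodic quantizers appear in \cite{Bouf}.

\section{Code ensembles}\label{sec:ens}
Logarithms are natural and rates are in nats. We write $\|\cdot\|$ for the Euclidean or operator norm, $\Pi_U$ for the orthogonal projection on $U$, and $\Pi_U^\perp$ for the complementary projection. The constants in $O(\cdot)$, $\Omega(\cdot)$ and $\lesssim$ are absolute.

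In \textbf{\emph{the underlying ensemble}}, the message $\bs$ has $L$ sections, each a standard basis vector of $\RR^B$, with $B\ge2$. Given a Gaussian matrix $\bF\in\RR^{M\times LB}$, the receiver observes conditionally independent outputs $y_\mu\sim\Pout(\cdot|[\bF\bs]_\mu)$. Here $\Pout$ is an \emph{arbitrary} Markov kernel from $\RR$ to a standard Borel space. For a physical channel $W$ and an input map $\pi$, it is $W(\cdot|\pi(z))$. We put $\beta=M/L$, so the design rate is $R=\ln B/\beta$.

In \textbf{\emph{the spatially coupled ensemble}}, $\bF$ has $\Gamma\times\Gamma$ blocks. A column block holds $\ell=L/\Gamma$ sections and a row block has $m=M/\Gamma$ rows. Let $\kappa$ be a probability distribution on $\{-w,\dots,w\}$, with $\Gamma>8w$, and put $\kappa_*=\max\kappa$. For $w<r\le\Gamma-w$, the entries of block $(r,c)$ are independent $\cN(0,\kappa(r-c)/\ell)$ variables. All design functions of \cite{BDM} are covered and give $\kappa_*\to0$ as $w\to\infty$. As in \cite{BDM}, the first and last $4w$ column blocks form a known \emph{seed}. The other $2w$ row blocks involve only the seed and are normalized to unit power. We never use them, and ``row block'' will mean one with $w<r\le\Gamma-w$.

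We add a fraction at most $\rho>0$ of known sections, called \emph{pilots}. Each row block $r$ receives $\lfloor\rho\ell\rfloor$ independent pilot positions. A position is drawn by choosing $c$ with probability $\kappa(r-c)$ and then a uniform section of block $c$. Seed and pilot sections carry the symbol $0\in\mathbb{Z}_B$, and the others carry data. Every symbol is then shifted by an independent uniform element of $\mathbb{Z}_B$, which is part of the code. Whatever the data, $\bs$ is thus uniform and independent of $\bF$ and of the pilot positions. The effective rate is at least $R(1-8w/\Gamma-\rho)$.

\section{State evolution and potential formulation}\label{sec:se}
\subsection{State evolution}
We define SE through conditional expectations, so that no density is needed. Let $z\sim\cN(0,1)$ and $Y\sim\Pout(\cdot|z)$, and let $X$ be an independent standard Brownian motion. For $E\in(0,1]$ put
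\[
S_E=z+X(1/E-1),\qquad P_E=z-ES_E .
\]
Then $P_E\sim\cN(0,1-E)$ and $z-P_E\sim\cN(0,E)$ are independent.

\begin{definition}[Score and Fisher information]
Let $\gout(y,p,E)$ be a measurable version of $\EE[S_E|Y=y,P_E=p]$, and let $\cF(E)=\EE[\gout(Y,P_E,E)^2]$. We set $\cF=0$ on $(1,\infty)$.
\end{definition}

When densities exist, $\cF$ is the averaged Fisher information of \cite{BDM}. We shall use the I-MMSE formula \cite{GSV}: for a random vector $\xi$ of finite variance and an independent standard Gaussian vector $G$, the derivative of $I(\xi;\sqrt t\,\xi+G)$ in $t$ is half the minimum mean square error (MMSE) of $\xi$ given that observation.

\begin{lemma}\label{lem:F}
The function $\cF$ is nonincreasing, $\cF(E)\le1/E$, and $\frac12\int_E^1\cF=I(P_E;Y)$.
\end{lemma}
\begin{IEEEproof}
Jensen's inequality gives $\cF(E)\le\EE S_E^2=1/E$. Let $E<E'\le1$. The increment $S_E-S_{E'}$ is independent of $(Y,P_{E'})$, so
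\begin{equation}\label{eq:tower}
\EE[S_E|Y,P_{E'}]=\gout(Y,P_{E'},E').
\end{equation}
A covariance computation gives a standard Gaussian $G$, independent of $(z,Y,P_E)$, with
\begin{equation}\label{eq:degrade}
P_{E'}=aP_E+\sqrt{a(E'-E)}\,G,\qquad a=\frac{1-E'}{1-E}.
\end{equation}
Thus \eqref{eq:tower} is a conditional expectation of $\gout(Y,P_E,E)$, and $\cF(E')\le\cF(E)$. Finally, $P_E/E=\tau z-X(\tau)$ with $\tau=1/E-1$, and $I(P_E;Y)=I(z;P_E)-I(z;P_E|Y)$. By the I-MMSE formula, the derivative of this difference in $\tau$ is $\frac12(E-\EE\operatorname{Var}(z|Y,P_E))=\frac12E^2\cF(E)$. Now use $d\tau=-dE/E^2$.
\end{IEEEproof}

Let $C=I(z;Y)$. Data processing and lower semicontinuity of mutual information give $I(P_E;Y)\to C$ as $E\to0$. When $C<\infty$ we write
\begin{equation}\label{eq:psi}
\psi(E)=I(z;Y|P_E)=C-I(P_E;Y)=\tfrac12\textstyle\int_0^E\cF .
\end{equation}

The next lemma replaces all regularity assumptions on the channel. For an integer $K\ge2$, put $\eta=1/K$ and $E_k=1-k\eta$. Let $\operatorname{clip}$ be the projection on $[-K^2,K^2]$. For $1\le k<K$ define
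\[
\phi_k(y,p)=\EE_G\operatorname{clip}\gout\big(y,\,(1-1/k)p+\sqrt{\eta(1-1/k)}\,G,\,E_{k-1}\big),\qquad G\sim\cN(0,1).
\]

\begin{lemma}\label{lem:phi}
We have $|\phi_k|\le K^2$, the function $\phi_k$ is $K^3$-Lipschitz in $p$, and
\[
\EE\big[2\phi_k(Y,P_{E_k})S_{E_k}-\phi_k(Y,P_{E_k})^2\big]\ge\cF(E_{k-1})-\eta^2 .
\]
\end{lemma}
\begin{IEEEproof}
The function $\phi_1$ does not depend on $p$. For $k\ge2$, a function bounded by $K^2$ is smoothed by a Gaussian of variance at least $\eta/2$, so the Lipschitz constant is at most $K^2\sqrt{2K}\le K^3$. Let $g=\gout(Y,P_{E_{k-1}},E_{k-1})$. By \eqref{eq:degrade}, \eqref{eq:tower} and Jensen's inequality, the expectation is at least
\[
\EE[2g\operatorname{clip}g-(\operatorname{clip}g)^2]=\cF(E_{k-1})-\EE(|g|-K^2)_+^2 .
\]
Since $(|g|-K^2)_+\le g^2/(4K^2)$ and $\EE g^4\le\EE S_{E_{k-1}}^4\le3K^2$, the last term is at most $\eta^2$.
\end{IEEEproof}

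\begin{definition}[Denoiser]
For $\omega\in\RR^B$, let $\gin(\omega)_i=\exp(\omega_i)/\sum_j\exp(\omega_j)$. On longer vectors $\gin$ acts section by section. For a uniform section $s$ and a standard Gaussian vector $G$, put $\mmse(\gamma)=\EE\|\gin(\gamma s+\sqrt\gamma\,G)-s\|^2$.
\end{definition}

The map $\gin$ is $1$-Lipschitz, and it is the posterior mean of $s$ for every $\gamma$. The function $\mmse$ decreases continuously and strictly from $1-1/B$ to $0$. Let $\snr$ be its inverse, extended by $0$ above $1-1/B$. The estimator $s+G/\sqrt\gamma$ shows that $\mmse(\gamma)\le B/\gamma$, hence $\snr(E)\le B/E$.

\begin{definition}[SE]
The underlying SE is $E\mapsto\mmse(\beta\cF(E))$. For a profile $D=(D_c)$, write $\bar D_r=\sum_c\kappa(r-c)D_c$. The coupled SE maps $D_c$ to $\mmse(\beta\sum_r\kappa(r-c)\cF(\bar D_r))$ off the seed, and keeps $D_c=0$ on the seed.
\end{definition}

\subsection{Potential formulation}
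\begin{definition}[Potential]
For $E\in[0,1-1/B]$ let
\[
\Phi(E)=\cH(E)-\frac\beta2\int_E^1\cF,\qquad \cH(E)=\frac12\int_E^1\snr .
\]
Let $E_-$ and $E_+$ be the smallest and the largest global minimizer of $\Phi$.
\end{definition}

By the I-MMSE formula, $\cH$ decreases strictly from $\cH(0)=\ln B$ to $\cH(1-1/B)=0$. The potential is continuous, with values in $[-\infty,\infty)$.

\begin{definition}[Potential gap]
A triple $(\eps_0,\eps,\delta)$ with $0<\eps_0<\eps\le1-1/B$ and $\delta>0$ is a \emph{gap} if $\Phi(E)\ge\Phi(\eps_0)+\delta$ for all $E\in[\eps,1-1/B]$.
\end{definition}

Every $\eps\in(E_+,1-1/B]$ belongs to a gap: take $\eps_0>0$ equal or close to $E_+$.

Up to an additive constant, $\ln B$ times the potential of \cite{BDM} equals $\frac12\int_0^\gamma\mmse-\frac12\gamma E-\beta I(P_E;Y)$ at $\gamma=\beta\cF(E)$. This is $\Phi(E)$ at every fixed point of the underlying SE. Positive minimizers of $\Phi$ are fixed points. Hence, whenever the free energy gap of \cite{BDM} is positive, which is the condition defining their potential threshold, $E_+$ is at most their error floor.

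\section{Proof of threshold saturation}\label{sec:proof}
Throughout this section $(\eps_0,\eps,\delta)$ is a gap, $K_0$ is a sufficiently large absolute constant, and $K=1/\eta$ is an integer. We assume
\begin{equation}\label{eq:hyp}
\kappa_*\le\frac{\delta\eps_0}{\beta},\qquad
K\ge\max\Big\{K_0,\,3B,\,\beta,\,\frac1\beta,\,2w+1,\,\frac1\rho,\,\frac4{\eps_0},\,\frac{5(\beta+B)}{\delta\eps_0}\Big\},\qquad
\ell\ge K^{26}.
\end{equation}

\subsection{The schedule}
Profiles are now indexed by $\mathbb{Z}$ and take values in $[\eps_0,1-1/B]$. They equal $\eps_0$ on the seed and outside $\{1,\dots,\Gamma\}$. Put
\[
\gamma_c(D)=\beta\Big(\sum_r\kappa(r-c)\cF(\bar D_r+3\eta)-\eta\Big)_+ .
\]

\begin{lemma}\label{lem:wave}
If $D_c\le\mmse(\gamma_c(D))+2\eta$ whenever $D_c>\eps_0$, then $\max_cD_c<\eps$.
\end{lemma}
\begin{IEEEproof}
Let $G_c=\max_{c'\le c}D_{c'}$, $G_+=\max_cD_c$ and $j_r=\beta\cF(\bar G_r+3\eta)$. If $G_c>G_{c-1}$, then $G_c=D_c>\eps_0$. Since $G\ge D$, the hypothesis then gives
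\[
\sum_r\kappa(r-c)j_r\le\gamma_c(D)+\beta\eta\le\snr(G_c-2\eta)+\beta\eta .
\]
Multiply by $G_c-G_{c-1}$ and sum over $c$. As $\snr$ is nonincreasing and $4\eta\le\eps_0$,
\[
\sum_rj_r(\bar G_r-\bar G_{r-1})\le\int_{\eps_0}^{G_+}\snr(u-2\eta)\,du+\beta\eta\le\int_{\eps_0}^{G_+}\snr+\frac{4\eta B}{\eps_0}+\beta\eta .
\]
The sequence $\bar G_r$ increases from $\eps_0$ to $G_+$ by steps of size at most $\kappa_*$. By Lemma~\ref{lem:F}, the left side is therefore at least
\[
\beta\int_{\eps_0}^{G_+}\cF(u+3\eta+\kappa_*)\,du\ge\beta\int_{\eps_0}^{G_+}\cF-\frac{\beta(3\eta+\kappa_*)}{\eps_0}.
\]
Together these give $2(\Phi(G_+)-\Phi(\eps_0))\le(\beta\kappa_*+4\eta(\beta+B))/\eps_0<2\delta$. Hence $G_+<\eps$.
\end{IEEEproof}

The proof also works with $\eta=0$. Applied to $\max(D,\eps_0)$, it shows that every fixed point $D$ of the coupled SE lies below $\eps$ once $\kappa_*\le\delta\eps_0/\beta$. So the Lipschitz condition of \cite{BDM} is unnecessary already at the level of SE.

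\begin{definition}[Schedule]
Start with $D_c=1-1/B$ on the blocks outside the seed. While some $c$ has $D_c>\eps_0$ and $\mmse(\gamma_c(D))\le D_c-2\eta$, take the first such $c$ and replace $D_c$ by $\max(\eps_0,D_c-\eta)$. This is a \emph{move at $c$}.
\end{definition}

The schedule is deterministic and is computed when the code is designed. It makes at most $K$ moves per block. By Lemma~\ref{lem:wave} it ends with $\max_cD_c<\eps$.

\subsection{The decoder}
Fix a row block $r$ and omit it from the notation. Discard its columns of zero variance and rescale the others. Its part of the codeword is then $z=Ax$, where $A$ has independent standard Gaussian entries and
\[
x=\big(\sqrt{\kappa(r-c)/\ell}\;\bs_c\big)_c
\]
is a unit vector. Let $y\,$ be the corresponding $m$ outputs. The decoder appends $K$ independent standard Gaussian columns to $A$, and we append $K$ zeros to $x$. Call $n_1,\dots,n_K$ the new basis vectors. The matrix $A$ now has at most $K^2\ell\le K^3m$ columns.

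Split the pilots of the row block into $2K$ equal batches, ignoring any remainder. Each call $\est(v)$ below uses a new batch to estimate $\ip vx$. A pilot at section $l$ of block $c$ supplies the sample $\sqrt{\ell/\kappa(r-c)}\,\ip{v_l}{\bs_l}$. The call averages the samples in groups of $4K^{22}$ and returns the median of the averages. The pilots are used in no other way.

The row block builds orthonormal vectors $v_1,v_2,\dots$ and orthonormal vectors $u_1,u_2,\dots$. Let $V_k$ and $U_k$ be the spans of the first $k$ of them, and put $d_0=0$, $o_0=0$. \emph{Step $k$} takes an estimate $\hat x$ of $x$, zero on the appended coordinates, and does the following.
\begin{enumerate}
\item Normalize $\Pi_{V_{k-1}}^\perp\hat x$ to a unit vector $v^\circ$, and let $\lambda=\sqrt\eta/\est(v^\circ)$. If this is undefined or $|\lambda|\ge1$, take $\lambda=0$ instead. Set $v_k=\lambda v^\circ+\sqrt{1-\lambda^2}\,n_k$.
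\item Set $p_k=\Pi_{U_{k-1}}^\perp Av_k+\sqrt\eta\,d_{k-1}$ and $\hat P_k=\sqrt\eta\sum_{j\le k}p_j$.
\item Choose a unit vector $u_k\perp U_{k-1}$ such that $\phi_k(y,\hat P_k)\in U_k$, where $\phi_k$ acts coordinatewise.
\item Set $b_k=\Pi_{V_k}^\perp A^{\sf T}u_k$, $\hat a_k=\est(b_k)/E_k$ and $d_k=d_{k-1}+\hat a_ku_k$.
\item Output $o_k=o_{k-1}+\hat a_k\big(b_k+\hat a_k\sqrt\eta\sum_{j\le k}v_j\big)$.
\end{enumerate}

The decoder starts from the estimate $\hat\bs$ that equals $\bs$ on the seed and has all other entries $1/B$. It then follows the schedule. Consider a move at $c$, with $D$ the profile before the move. For each $r$ with $\kappa(r-c)>0$, let $k_r$ be the largest $k$ with $E_{k+1}\ge\bar D_r$. Row block $r$ performs those steps $k\le k_r$ that it has not yet performed, with $\hat x$ formed from $\hat\bs$ as $x$ is formed from $\bs$. Then the decoder sets
\begin{equation}\label{eq:col}
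\hat\bs_c=\gin(\omega_c),\qquad\omega_c=\sum_r\sqrt{\kappa(r-c)/\ell}\;[o^{r}_{k_r}]_c ,
\end{equation}
where $[\cdot]_c$ is the restriction to column block $c$. The order of all steps is deterministic. By \eqref{eq:hyp} we have $k_r\ge1$, and every step performed has $E_k\ge\eta$.

\subsection{Analysis of a row block}
Put
\[
\theta_k=\ip{v_k}x,\qquad x_k=\Pi_{V_k}^\perp x,\qquad e_k=\|x_k\|^2=1-\sum_{j\le k}\theta_j^2,\qquad\tilde V_k=\operatorname{span}(x,V_k).
\]
Because $v_k$ has a nonzero component along $n_k$, the dimension of $\tilde V_k$ is $k+1$ and $e_k>0$. The vector $x_k/e_k-x_{k-1}/e_{k-1}$ lies in $\tilde V_k$ and is orthogonal to $x$ and to $V_{k-1}$. So there is a unit vector $\tilde v_k\in\tilde V_k$, orthogonal to $\tilde V_{k-1}$, with
\begin{equation}\label{eq:incr}
x_k/e_k-x_{k-1}/e_{k-1}=\sigma_k\tilde v_k,\qquad\sigma_k=\sqrt{1/e_k-1/e_{k-1}} .
\end{equation}

\begin{lemma}\label{lem:gauss}
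On an enlarged probability space there are standard Gaussian vectors $g_k,h_k$, one pair for each step of each row block, such that
\[
\Pi_{U_{k-1}}^\perp A\tilde v_k=\Pi_{U_{k-1}}^\perp g_k,\qquad\Pi_{\tilde V_k}^\perp A^{\sf T}u_k=\Pi_{\tilde V_k}^\perp h_k .
\]
They are mutually independent, and independent of the message, the codeword, the channel output and the pilot positions. Moreover $g_k$ is independent of $U_{k-1}$, and $h_k$ is independent of $\tilde V_k$.
\end{lemma}
\begin{IEEEproof}
Condition on the message, the codeword, the output and the pilot positions. The matrices $A\Pi_{\tilde V_0}^\perp$ of the different row blocks are then independent and standard Gaussian on $\tilde V_0^\perp$. Reveal the products $A\tilde v_k$ and $A^{\sf T}u_k$ in the order of the steps. Each vector to be multiplied is determined by what has been revealed earlier. By induction, the unexplored parts $\Pi_U^\perp A\Pi_{\tilde V}^\perp$, with $U$ and $\tilde V$ the current subspaces, remain conditionally independent and standard Gaussian on their subspaces. So each left side in the statement is conditionally standard Gaussian on $U_{k-1}^\perp$ or $\tilde V_k^\perp$. Add an independent standard Gaussian vector of the complementary subspace. The sum is standard Gaussian conditionally on the entire past.
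\end{IEEEproof}

The next lemma says that a row block converts an estimate of $x$ into a Gaussian observation of $x$, of at least the strength that SE predicts.

\begin{lemma}\label{lem:row}
For each row block, outside an event of probability $O(K)\exp(-\Omega(\ell/K^{24}))$, the following holds for all its steps $k$. If every step $j\le k$ received an estimate with $\|\hat x-x\|^2\le E_{j+1}$, then
\begin{equation}\label{eq:row}
\cF(E_{k-1})-\eta\le\frac{\|d_k\|^2}m\lesssim K,\qquad
\Big\|o_k-\|d_k\|^2x-\sum_{j\le k}\hat a_jh_j\Big\|\lesssim K^{-7}m .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Put $\zeta=K^{-11}$ and $\nu=\zeta\sqrt m$. Define a linear map $\Lambda$ by $\Lambda x=z$ and $\Lambda\tilde v_j=g_j$. By Lemma~\ref{lem:gauss},
\begin{equation}\label{eq:AL}
\Pi_{U_{k-1}}^\perp Av=\Pi_{U_{k-1}}^\perp\Lambda v\quad\text{for all }v\in\tilde V_k .
\end{equation}
Using \eqref{eq:incr}, set
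\[
S_k=\Lambda x_k/e_k=z+\sum_{j\le k}\sigma_jg_j,\qquad P_k=z-e_kS_k=\sum_{j\le k}\theta_j\Lambda v_j .
\]
Also set $\sigma_j^*=\sqrt{1/E_j-1/E_{j-1}}$, $S_k^*=z+\sum_{j\le k}\sigma_j^*g_j$ and $P_k^*=z-E_kS_k^*$. The coordinates of $(y,P_k^*,S_k^*)$ are independent copies of $(Y,P_{E_k},S_{E_k})$. Write $\mathcal{Q}_k(p,S)=2\ip{\phi_k(y,p)}S-\|\phi_k(y,p)\|^2$.

\emph{The good event.} We require the following at all steps.
\begin{itemize}
\item[(a)] Every call satisfies $|\est(v)-\ip vx|\le\zeta\|v\|$.
\item[(b)] $\|\Lambda\|\le2\sqrt m$ and $\|A\|\le K^2\sqrt m$.
\item[(c)] $\|\Pi_{U_{k-1}}g_k\|\le\nu$ and $\|\Pi_{\tilde V_k}h_k\|\le\nu$.
\item[(d)] $\mathcal{Q}_k(P_k^*,S_k^*)\ge m(\cF(E_{k-1})-\eta/2)$.
\end{itemize}
For (a), the new batch is independent of $(v,\bs)$. Given $(v,\bs)$, each sample has mean $\ip vx$ and second moment at most $\|v\|^2$. By Chebyshev's inequality each group average is accurate with probability at least $3/4$. There are $\Omega(\ell/K^{24})$ groups, so Hoeffding's inequality bounds the failure probability of the median by $\exp(-\Omega(\ell/K^{24}))$. For (b), an $a\times b$ standard Gaussian matrix has norm above $\sqrt a+\sqrt b+u$ with probability at most $\exp(-u^2/2)$. For (c), the projected vectors are standard Gaussian in dimension at most $K+1$, while $\nu^2\ge\ell/K^{23}\ge K^3$. For (d), the left side is a sum of $m$ independent terms of sub-Gaussian norm $O(K^4)$, whose mean is bounded below in Lemma~\ref{lem:phi}. It fails with probability $\exp(-\Omega(m/K^{10}))$ at most. A union bound gives the stated probability. The rest of the proof is deterministic.

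\emph{The overlaps.} We show by induction that
\begin{equation}\label{eq:theta}
|\theta_j-\sqrt\eta|\le\zeta,\qquad\text{and hence}\qquad|e_j-E_j|\lesssim\sqrt K\zeta\qquad(j\le k).
\end{equation}
At step $j$ we have $e_{j-1}>E_{j+1}\ge\|\hat x-x\|^2$. So $\hat x\notin V_{j-1}$, and $v^\circ$ is defined. Since $\hat x\in\operatorname{span}(V_{j-1},v^\circ)$,
\[
\ip{v^\circ}x^2\ge e_{j-1}-\|\hat x-x\|^2\ge2\eta-O(\sqrt K\zeta).
\]
By (a), $|\est(v^\circ)|>\sqrt\eta$. Thus $|\lambda|<1$ and $\theta_j-\sqrt\eta=\lambda(\ip{v^\circ}x-\est(v^\circ))$, which proves \eqref{eq:theta}.

As $\sigma_j=\theta_j/\sqrt{e_je_{j-1}}$ and $E_j\ge\eta$, it follows that $\sigma_j=\sigma_j^*(1+O(K^{3/2}\zeta))$. Also $\sum_j\sigma_j^{*2}\le K$. With (b) we obtain
\begin{equation}\label{eq:star}
\|S_j\|+\|S_j^*\|\lesssim\sqrt{Km},\qquad\|S_j-S_j^*\|+\|P_j-P_j^*\|\lesssim K^2\nu .
\end{equation}

\emph{The memory term.} Let $a_j=\ip{u_j}{S_j}$. By \eqref{eq:AL}, $\ip{u_j}{Ax_j}=e_ja_j$. Since $V_j^\perp$ is the orthogonal sum of $\RR x_j$ and $\tilde V_j^\perp$,
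\begin{equation}\label{eq:b}
b_j=a_jx_j+\Pi_{\tilde V_j}^\perp h_j,\qquad\ip{b_j}x=e_ja_j .
\end{equation}
From (a), (b), \eqref{eq:theta} and \eqref{eq:star},
\begin{equation}\label{eq:a}
|\hat a_j-a_j|\le|a_j|\,|e_j/E_j-1|+K\zeta\|A\|\lesssim K^3\nu .
\end{equation}
For $j\le i\le k$, (c) and the Cauchy--Schwarz inequality give $|\ip{u_j}{S_i}-a_j|\le\nu\sum_{i'\le i}\sigma_{i'}\lesssim K\nu$. Therefore
\begin{equation}\label{eq:d}
\|d_i-\Pi_{U_i}S_i\|\lesssim K^{7/2}\nu,\qquad\|d_i\|\lesssim\sqrt{Km}\qquad(i\le k).
\end{equation}

\emph{The estimate of the codeword.} The projection of $v_j$ on $\tilde V_{j-1}$ is $\theta_jx_{j-1}/e_{j-1}$. Hence $\Lambda v_j=\theta_jS_{j-1}+c_jg_j$ with $|c_j|\le1$. By \eqref{eq:AL},
\[
p_j-\Lambda v_j=\sqrt\eta\,d_{j-1}-\theta_j\Pi_{U_{j-1}}S_{j-1}-c_j\Pi_{U_{j-1}}g_j .
\]
By (c), \eqref{eq:theta} and \eqref{eq:d}, this vector has norm $O(K^3\nu)$. Now
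\[
\hat P_k-P_k=\sum_{j\le k}\big[\sqrt\eta\,(p_j-\Lambda v_j)+(\sqrt\eta-\theta_j)\Lambda v_j\big],
\]
and with \eqref{eq:star} we get $\|\hat P_k-P_k^*\|\lesssim K^4\nu$.

\emph{The signal strength.} By Lemma~\ref{lem:phi}, the vectors $\phi_k(y,\hat P_k)$ and $\phi_k(y,P_k^*)$ have norm at most $K^2\sqrt m$ and differ by $O(K^7\nu)$. Since $\phi_k(y,\hat P_k)\in U_k$,
\[
\|\Pi_{U_k}S_k\|^2\ge\mathcal{Q}_k(\hat P_k,S_k)\ge\mathcal{Q}_k(P_k^*,S_k^*)-O(K^9\zeta m).
\]
As $K^9\zeta=\eta^2$, the first part of \eqref{eq:row} follows from (d) and \eqref{eq:d}.

\emph{The output.} By \eqref{eq:b},
\[
b_j+\hat a_j\sqrt\eta\sum_{i\le j}v_i-(\hat a_jx+h_j)=(a_j-\hat a_j)x_j+\hat a_j\sum_{i\le j}(\sqrt\eta-\theta_i)v_i-\Pi_{\tilde V_j}h_j .
\]
By \eqref{eq:a}, \eqref{eq:theta} and (c), the right side has norm $O(K^3\nu)$. Multiply by $\hat a_j$ and sum over $j$. We have $\sum_j\hat a_j^2=\|d_k\|^2$ and $\sum_j|\hat a_j|\lesssim K\sqrt m$. The total error is thus $O(K^4\zeta m)=O(K^{-7}m)$.
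\end{IEEEproof}

The coefficients $\hat a_j$ may depend on the vectors $h_j$. We handle this with a bound that is uniform over all coefficients. For a column block $c$ outside the seed, let $\Xi$ be the matrix whose columns are the restrictions $[h_j^r]_c$, over all steps $j$ of all $r$ with $\kappa(r-c)>0$. It is standard Gaussian, is independent of $\bs$, and has at most $K^2$ columns.

\begin{lemma}\label{lem:col}
Let $\err(\alpha)=\ell^{-1}\|\gin(\|\alpha\|^2\bs_c+\Xi\alpha)-\bs_c\|^2$. Outside an event of probability $\exp(-\Omega(\ell/K^2))$, we have $\err(\alpha)\le\mmse(\|\alpha\|^2)+\eta/2$ for all $\alpha$ with $\|\alpha\|\le K^2$.
\end{lemma}
\begin{IEEEproof}
For fixed $\alpha$, $\err(\alpha)$ is an average of $\ell$ independent variables in $[0,2]$ with mean $\mmse(\|\alpha\|^2)$. It exceeds its mean by $\eta/4$ with probability at most $\exp(-\ell\eta^2/32)$. Take a union bound over a $K^{-4}$-net of the ball, which can be chosen with $\exp(O(K^3))$ points. Also $\|\Xi\|\le2\sqrt{\ell B}$ except with probability $\exp(-\Omega(\ell))$, and then $\err$ is $O(K^2)$-Lipschitz on the ball. Its mean is $O(K^2)$-Lipschitz too. Passing from the net to the ball thus costs $O(K^{-2})\le\eta/4$.
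\end{IEEEproof}

\subsection{Threshold saturation}
We count an arithmetic operation on real numbers, or an evaluation of $\exp$, $\pi$ or $\phi_k$, as one operation. This is the usual convention for the nonlinearities of GAMP.

\begin{theorem}\label{th:main}
Let $\Pout$ be any memoryless channel and let $B\ge2$. Let $(\eps_0,\eps,\delta)$ be a gap, and assume \eqref{eq:hyp}. With probability at least $1-\Gamma\exp(-\ell/K^{25})$, the decoder returns $\hat\bs$ with
\[
\|\hat\bs_c-\bs_c\|^2\le\eps\ell\quad\text{for every block }c .
\]
Choosing the largest entry of each section then makes at most $2\eps L$ section errors. The decoder uses $O(K^4\ell L)$ operations.
\end{theorem}
\begin{IEEEproof}
The good events of Lemmas~\ref{lem:row} and \ref{lem:col} hold for all blocks, except with probability
\[
O(K\Gamma)\exp(-\Omega(\ell/K^{24}))\le\Gamma\exp(-\ell/K^{25}).
\]
On these events we show, by induction along the schedule, that $\|\hat\bs_c-\bs_c\|^2\le\ell D_c$ for all $c$. This holds at the start.

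Consider a move at $c$. Each step $k\le k_r$ that it triggers receives an estimate with $\|\hat x-x\|^2\le\bar D_r\le E_{k+1}$, as did all earlier steps. So \eqref{eq:row} applies. Let $\alpha$ have the entries $\sqrt{\kappa(r-c)/\ell}\,\hat a_j^r$ for $j\le k_r$, and $0$ for later steps. Then
\[
\|\alpha\|^2=\sum_r\kappa(r-c)\|d_{k_r}^r\|^2/\ell\lesssim\beta K\le K^2 .
\]
Maximality of $k_r$ gives $E_{k_r-1}<\bar D_r+3\eta$, so $\|\alpha\|^2\ge\gamma_c(D)$. Since $\sum_r\sqrt{\kappa(r-c)}\le\sqrt K$ and $m\le K\ell$, equations \eqref{eq:col} and \eqref{eq:row} give
\[
\big\|\omega_c-\|\alpha\|^2\bs_c-\Xi\alpha\big\|\lesssim K^{-5}\sqrt\ell .
\]
By Lemma~\ref{lem:col} and the Lipschitz property of $\gin$, the new estimate satisfies
\[
\ell^{-1}\|\hat\bs_c-\bs_c\|^2\le\mmse(\gamma_c(D))+\eta/2+O(K^{-5})\le D_c-\eta .
\]
This completes the induction, and the final profile lies below $\eps$ by Lemma~\ref{lem:wave}.

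Each section of $\hat\bs$ is a probability vector, so a wrongly decided section has squared error at least $1/2$. Finally, there are at most $K\Gamma$ steps and $K\Gamma$ moves, and each costs $O(K^3\ell^2)$ operations.
\end{IEEEproof}

\begin{corollary}\label{cor:sat}
For every channel, section size and rate, and every $\eps>E_+$, SC-SS codes with an arbitrarily small rate loss are decoded to mean square error $\eps$ per section, with probability tending to $1$, in time $O(M\ln M)$. The constant here depends on the channel, $B$, the rate, $\eps$ and the rate loss. In particular, the decoder reaches the error floor of \cite{BDM} up to their potential threshold.
\end{corollary}
\begin{IEEEproof}
We may assume $\eps\le1-1/B$. Fix a gap containing $\eps$, then fix $\rho$, $\kappa$ and $K$ as in \eqref{eq:hyp}. Let $\Gamma\to\infty$ with $\ell=K^{26}\lceil\ln\Gamma\rceil$.
\end{IEEEproof}

\section{Bayes optimality and connection with Shannon's capacity}
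\subsection{Bayes optimality}
Let $\mathcal{O}$ consist of $\bF$, the channel output, and the positions and values of the seed and the pilots. Put $\mathrm{MMSE}=L^{-1}\EE\|\bs-\EE[\bs|\mathcal{O}]\|^2$. We take limits in the following order: $\ell\to\infty$ with $m/\ell\to\beta$, then $\Gamma\to\infty$, then $w\to\infty$ with $\kappa_*\to0$, then $\rho\to0$. The symbol $o(1)$ refers to this iterated limit. A gap persists under small changes of $\beta$ if $\delta$ is halved, so Theorem~\ref{th:main} applies along it.

\begin{theorem}\label{th:opt}
If $C<\infty$, then $E_--o(1)\le\mathrm{MMSE}\le E_++o(1)$. Moreover $E_-=E_+$ for all but countably many $\beta$. At those $\beta$ where $E_-=E_+$, the decoder of Theorem~\ref{th:main} is thus asymptotically Bayes optimal.
\end{theorem}
\begin{IEEEproof}
The upper bound follows from Theorem~\ref{th:main}. For $t\ge0$ let
\[
f(\beta,t)=\min_{0\le E\le1-1/B}\big[\cH(E)+\beta\psi(E)+tE/2\big],
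\]
and let $E(\beta,t)$ be the largest minimizer. By \eqref{eq:psi}, the bracket is $\Phi(E)+tE/2$ plus a constant. The function $f$ is concave, with $f(0,0)=0$ and $f(\beta,\infty)=\ln B$. Every minimizer $E$ gives a supergradient $(\psi(E),E/2)$. For all but countably many $\beta$, the function $f(\cdot,0)$ is differentiable, so $\psi(E_-)=\psi(E_+)$. Then $\cH(E_-)=\cH(E_+)$, and hence $E_-=E_+$.

\emph{A lower bound on the information.} Give the receiver the extra observation $t\bs+\sqrt t\,G$, with $G$ standard Gaussian. Let $\iota(t)$ be the information per section that it then has about $\bs$, and let $\mathrm{MMSE}(t)$ be its error. Theorem~\ref{th:main} extends to this setting for $K\ge t$. Add $t$ to $\gamma_c(D)$ and add the observation to $\omega_c$. This appends one column to $\Xi$ and one entry $\sqrt t$ to $\alpha$. In Lemma~\ref{lem:wave} it adds $t(G_+-\eps_0)$ to the sum over $c$, which replaces $\Phi$ by $\Phi+tE/2$. Therefore $\mathrm{MMSE}(t)\le E(\beta,t)+o(1)$. Also $\mathrm{MMSE}(t)\le\mmse(t)$, which is integrable. The I-MMSE formula and Fatou's lemma give
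\begin{equation}\label{eq:low}
\iota(t)=\ln B-\frac12\int_t^\infty\mathrm{MMSE}(u)\,du\ge\ln B-\frac12\int_t^\infty E(\beta,u)\,du-o(1)=f(\beta,t)-o(1).
\end{equation}

\emph{An upper bound on the information.} Fix $n$ and split every row block into $n$ groups of rows, of equal size up to rounding. Reveal the seed and the pilots, which carry $o(1)$ information per section, and then reveal the groups in order. Let $a$ be a new rescaled row, with $z=\ip ax$ and output $y$. The row is independent of $\bs$ and of the past, so it contributes
\begin{equation}\label{eq:onerow}
I(\bs;y|a,\text{past})=C-I(a,\text{past};y)\le C .
\end{equation}

For $1\le i<n$, the first $i$ groups form a code with parameter $\beta_i=i\beta/n$. Fix $E(\beta_i,0)<\eps'<\eps''<1$ and run the decoder on that code, including its own randomness in the past. With probability $1-o(1)$, in every row block the cosine $\chi$ of the angle between $\hat x$ and $x$ is at least $\sqrt{1-\eps'}$. Reveal also each $\chi$, rounded to a multiple $\hat\chi$ of $1/\ell$. This can only increase the total information, and it costs $O(n\Gamma\ln\ell)$ nats in all, which is $o(1)$ per section.

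For a row $a$ of group $i+1$, let $P$ be $(1-\eps'')\ip a{\hat x}/(\hat\chi\|\hat x\|)$ plus independent Gaussian noise that brings the variance to $1-\eps''$. If $\hat\chi<\sqrt{1-\eps''}$, let $P=0$ instead. The law of $(z,P)$ converges in total variation to that of $(z,P_{\eps''})$. By data processing and lower semicontinuity, $I(a,\text{past};y)\ge I(P_{\eps''};Y)-o(1)$. So \eqref{eq:onerow} is at most $\psi(\eps'')+o(1)$. Let $\eps''$ decrease to $E(\beta_i,0)$ and sum over the rows. The supergradient inequality gives
\[
\iota(0)\le\frac{\beta C}n+\frac\beta n\sum_{i=1}^{n-1}\psi(E(\beta_i,0))+o(1)\le\frac{\beta C}n+f(\beta,0)+o(1).
\]
Since $n$ is arbitrary, $\iota(0)\le f(\beta,0)+o(1)$.

\emph{Conclusion.} The function $\mathrm{MMSE}(t)$ is nonincreasing. With \eqref{eq:low}, for each fixed $t>0$,
\[
\mathrm{MMSE}\ge\frac2t(\iota(t)-\iota(0))\ge\frac2t(f(\beta,t)-f(\beta,0))-o(1)\ge E(\beta,t)-o(1).
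\]
As $t\to0$, every limit point of $E(\beta,t)$ minimizes $\Phi$, and so is at least $E_-$.
\end{IEEEproof}

\subsection{Capacity at a fixed section size}
In \cite{BDM} the map $\pi$ is a quantile map, and capacity is approached by letting $B$ grow. We keep $B$ fixed and change the map. Let $W$ have $q$ inputs and any output alphabet. Let $\cP$ be an input distribution, and $I$ the resulting mutual information. Divide $[0,h)$ into $q$ intervals of lengths $h\cP(a)$. Define $\pi(z)=a$ when $z\bmod h$ lies in the interval of $a$.

\begin{lemma}\label{lem:per}
For $0<h\le1$ and $0<E\le1/2$, this map gives
\[
\psi(E)\ge(1-h/\sqrt E)\,I .
\]
If $p=2q\sqrt E/h\le1/2$, it also gives $\psi(E)\le p\ln(3q/p)$.
\end{lemma}
\begin{IEEEproof}
For a unimodal density $\varphi$, comparing a sum with an integral gives $|h\sum_j\varphi(u+jh)-1|\le h\max\varphi$ for all $u$. Given $P_E$, the law of $\pi(z)$ therefore dominates $(1-h/\sqrt E)\cP$. Since $\psi(E)=I(\pi(z);Y|P_E)$, the first bound follows from the concavity of mutual information in the input law.

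By the same comparison, $P_E\bmod h$ has density at most $2/h$. If $\pi(z)\ne\pi(P_E)$, then one of the $q$ interval endpoints, taken modulo $h$, lies between $P_E$ and $z$. As $z-P_E$ is independent of $P_E$, this has probability at most $2q\,\EE|z-P_E|/h\le p$. Fano's inequality gives $\psi(E)\le H(\pi(z)|P_E)\le p\ln(3q/p)$.
\end{IEEEproof}

\begin{theorem}\label{th:cap}
There is an absolute constant $C_0$ with the following property. Let $W$, $q$, $\cP$ and $I$ be as above, and let $B\ge2$ be a prime power. For every $M$ there is a code of length $M$, made of an outer Reed--Solomon code and an SC-SS code of section size $B$, with
\[
\text{rate}\ge I-C_0\,qB\,M^{-1/500},\qquad\text{average block error probability}\le\exp(-\sqrt M).
\]
It is encoded and decoded with $O(M^3)$ operations.
\end{theorem}
\begin{IEEEproof}
Let $Q=\lfloor M^{1/500}\rfloor$ and $\Delta=C_1qB/Q$, where $C_1$ is a large absolute constant, and take $C_0=2C_1$. It suffices to reach the rate $I-\Delta$. We may assume $\Delta<I\le\ln q$, since otherwise a single codeword will do. Then $Q\ge C_1Bq/\ln q\ge C_1\max(B,\ln q)$. Take $\kappa$ uniform and
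\[
\eps=h=Q^{-2},\quad\eps_0=Q^{-8},\quad\rho=Q^{-1},\quad w=Q^9,\quad K=3Q^9,\quad\Gamma=Q^{10}.
\]
Let $m=\lfloor M/\Gamma\rfloor$ and $\ell=\lfloor m(I-\Delta/2)/\ln B\rfloor$. The last $M-\Gamma m$ channel uses are left unused. With $\beta=m/\ell$ and $R=\ln B/\beta$, we have
\[
I-\Delta/2-(\ln B)/m\le R\le I-\Delta/2,\qquad 1/Q\le\beta\le Q .
\]

In Lemma~\ref{lem:per} at $E=\eps_0$ we have $p=2q/Q^2\le1/2$. The lemma gives
\[
\psi(\eps)-\psi(\eps_0)\ge I-I/Q-O(q\ln Q/Q^2)\ge I-\Delta/4 .
\]
Since $0\le\cH\le\ln B$, every $E\ge\eps$ satisfies
\[
\Phi(E)-\Phi(\eps_0)\ge\beta(\psi(\eps)-\psi(\eps_0))-\ln B\ge\beta(I-\Delta/4-R)\ge\beta\Delta/4 .
\]
So $(\eps_0,\eps,\delta)$ is a gap with $\delta=\beta\Delta/4$.

We check \eqref{eq:hyp}. First, $\kappa_*\le Q^{-9}\le\Delta\eps_0/4$. Next, $B/\beta\le2qB$, so
\[
5(\beta+B)/(\delta\eps_0)=20(1+B/\beta)Q^8/\Delta\le K .
\]
The other lower bounds on $K$ are immediate. Finally $\ell\ge M/(2Q^{11})\ge K^{26}$, and
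\[
\ell/K^{25}\ge M/(2\cdot3^{25}Q^{236})\ge\sqrt M+\ln\Gamma .
\]
By Theorem~\ref{th:main}, at most $2\eps L$ sections are wrong, except with probability $\exp(-\sqrt M)$.

At least $(1-9/Q)L$ sections are free to carry data. Group them into symbols of the field with $B^j$ elements, where $j=\lceil\log_BL\rceil=O(\ln Q)$. A Reed--Solomon code with $2\lceil2\eps L\rceil$ parity symbols corrects all the remaining errors. The seed, the pilots, the parity symbols and the rounding reduce the rate by a fraction $O(1/Q+\eps j)=O(1/Q)$. The overall rate is therefore at least $I-\Delta$.

The error bound holds on average over the ensemble and the decoder's randomness, for any data. So some realization satisfies it on average over the data. Finally $K^4\ell L=O(M^3)$, and the same bound covers the encoder and the outer code.
\end{IEEEproof}

For a general input alphabet, capacity is the supremum of $I$ over finitely supported $\cP$ \cite[Ch.~7]{Gal}. Letting $q$ grow slowly with $M$, Theorem~\ref{th:cap} shows that SC-SS codes with $B=2$ achieve the capacity of every memoryless channel in polynomial time. Cost constraints are covered too. Over the ensemble, the transmitted symbols are independent, with a law within a factor $1\pm h$ of $\cP$. So for fixed $\cP$, a constraint that $\cP$ meets strictly is violated with vanishing probability.

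\section{Open challenges}
The exponent $1/500$ is far from optimal. On a channel of positive dispersion the best possible gap is of order $M^{-1/2}$ \cite{PPV}, and polar codes with large kernels come arbitrarily close to this exponent on binary symmetric-output channels \cite{GRY}. We have not proved such a bound for SS codes. Our estimates are crude, but sharpening them would not be enough, because the pilots alone cost several powers of the gap. It also remains open whether unmodified GAMP, without pilots or orthogonalization, works at polynomial length. Finally, Lemma~\ref{lem:gauss} relies on Gaussian matrices, and we do not know how to extend it to Hadamard-based operators.

\end{document}
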